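\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Collapsing and short closed geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse of Cheeger's lemma in all dimensions. If closed
Riemannian manifolds with finite fundamental groups collapse under a lower
sectional curvature bound to a compact Alexandrov space of positive dimension
without boundary, then they contain closed geodesics whose lengths tend to
zero. The main geometric step is to show that the fundamental group of the
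regular fiber survives at the cone points of codimension two.
\end{abstract}

\maketitle

\section{Introduction}

A classical question in Riemannian geometry is how the volume of a closed
$n$-manifold $M$ is related to the length $l(M)$ of its shortest nontrivial
closed geodesic. In one direction, Cheeger's lemma \cite{Ch} bounds $l(M)$ from
below when the sectional curvature and the volume are bounded below and the
diameter is bounded above. In the other direction, Gromov \cite{Gr} asked
whether $l(M)\le C(n)\vol(M)^{1/n}$, and proved this for essential manifolds.
Croke \cite{Cr} proved it for the $2$-sphere and for convex hypersurfaces. In
general the volume controls geodesic loops \cite{Sa} and geodesic nets
\cite{NR2}, but these need not be closed geodesics. The upper bound of
Nabutovsky and Rotman \cite{NR1} for $l(M)$ under a lower curvature bound
requires a lower volume bound, and deteriorates as the volume tends to zero.

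In this paper we study the converse of Cheeger's lemma, which is the
qualitative form of Gromov's question: does collapsing with a lower curvature
bound force $l(M)\to0$? If the curvature is also bounded above, it does, by
Klingenberg's lemma. Without an upper bound, a small injectivity radius may be
due to conjugate points alone.

To see what is involved, let $S^4$ collapse along the suspension of the Hopf
action. The limit is the suspension of a $2$-sphere. A regular orbit is
noncontractible in its small neighborhoods, but it shrinks to a point when it
is moved to a pole, so minimizing length produces nothing. The short closed
geodesic is detected by the cycle which all the orbits form in the loop space.
In a general collapse there is no group action and no fibration over the
singular set, and such a cycle has to be found by other means.

\begin{thm}\label{thm:main}
Let $M_i$ be closed $n$-dimensional Riemannian manifolds with sectional
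curvature $\ge-1$ and finite fundamental groups. Suppose that $M_i$ converges
to a compact Alexandrov space $Y$ without boundary, with $1\le\dim Y<n$. Then
$l(M_i)\to0$.
\end{thm}

There is no other restriction on the singularities of $Y$. Together with
Cheeger's lemma and the stability theorem \cite{P1}, this gives

\begin{cor}
Let closed $n$-manifolds $M_i$ with sectional curvature $\ge-1$ and finite
fundamental groups converge to a compact Alexandrov space $Y$ of positive
dimension without boundary. Then $\dim Y=n$ if and only if $\inf l(M_i)>0$,
and in that case $M_i$ is homeomorphic to $Y$ for large $i$.
\end{cor}

Our result falls short of the full converse of Cheeger's lemma. When $Y$ has
boundary or $\pi_1(M_i)$ is infinite, we obtain the conclusion only if the
collapsing persists in the iterated local universal covers (Theorem
\ref{thm:collapsed}). We also obtain no rate of convergence.

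The proof rests on the following fact about singular fibers.

\begin{thm}\label{thm:inj}
Let complete $n$-manifolds $(M_i,y_i)$ with sectional curvature $\ge-1$
converge to an $m$-dimensional space $(Y,y)$. Suppose that the tangent cone at
$y$ is the product of $\R^{m-2}$ and the cone over a circle. If $r$ is small
and $x$ is a regular point close to $y$, then for large $i$ the regular fiber
over $x$ is $\pi_1$-injective in $B(y_i,r)$.
\end{thm}

For $n=3,4$ this is contained in the classifications \cite{SY}, \cite{Y1}, and
in the absence of proper extremal subsets it follows from \cite{P2}. It is
false under a lower Ricci curvature bound, since collapsing K3 surfaces have
vanishing cycles \cite{GW}.

For the proof of Theorem \ref{thm:main}, we take universal covers of small
balls repeatedly until small balls become simply connected. We call the result
an \emph{unwrapping}. If all unwrappings collapse, the fundamental class
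bounds a rational chain whose triangles can be contracted through short loops.
A theorem of Goodwillie turns this chain into a short closed geodesic (Section
\ref{sec:coll}). If one unwrapping does not collapse, Theorem \ref{thm:inj}
shows that none does outside a set $Z$ of codimension three. Discs can be
pushed off $Z$ (Section \ref{sec:gp}), so the very short loops have no
monodromy. A suitable formal sum of such loops vanishes near $Z$ and gives the
required cycle (Section \ref{sec:noncoll}).

\section{Preliminaries}\label{sec:prelim}

Throughout, $M_i$ are $n$-manifolds with sectional curvature $\ge-1$ which
converge to a space $Y$ of dimension $m\ge1$. The local arguments will also be
applied to coverings of metric balls, away from their boundaries.

We take all limits along a fixed nonprincipal ultrafilter, and ``for large
$i$'' means ``for a set of indices in the ultrafilter''. This is enough, since
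the theorems can be applied to any subsequence. We often use the
\emph{diagonal principle}: if every sequence of objects of a given kind
satisfies an estimate with some constant, then one constant serves all these
objects for large $i$. A sequence of maps to $M_i$ \emph{lies over} an open
set $O\subset Y$ if the approximations $M_i\to Y$ send their images into a
fixed compact subset of $O$.

Our reference for Alexandrov spaces is \cite{BGP}. Fix constants
$\theta_0\ll\theta_1\ll\dots\ll\theta_{n+1}\ll1$ depending only on $n$. By a
$j$-strainer we mean a $(j,\theta_j)$-strainer $(a_l,b_l)_{l\le j}$. Its
strainer map is $t=(d_{a_1},\dots,d_{a_j})$. Let $Y^{\reg}$ be the set of
$m$-strained points, which we call regular. A point with tangent cone $\R^m$
is called Euclidean. We need the following known facts.

\smallskip
\noindent(A1) (\cite{BGP}, \cite{OS}) The set $Y^{\reg}$ is an open dense
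manifold. If $Y$ has no boundary, every $(m-1)$-strained point is regular and
$\dim_H(Y-Y^{\reg})\le m-2$. The points whose tangent cones do not split off
$\R^j$ form a set of Hausdorff dimension $\le j-1$.

\smallskip
\noindent(A2) (\cite{Pe}, \cite{OS}) The function $\vol\Sigma_y$ is lower
semicontinuous, and constant on the interior of each shortest path. Hence each
nonempty set $\{\vol\Sigma_y>v\}$ is open, convex and of full measure. In
particular, the complement of $Y^{\reg}$ does not separate $Y$, even locally.

\smallskip
\noindent(A3) (\cite{P1}) Let $t$ be a strainer map and $\rho$ a distance
function whose gradient is bounded away from zero. Suppose that the shortest
paths realizing $\rho$ are almost perpendicular to the strainer. Then we call
$(t,\rho)$ regular. On compact sets this property passes to $M_i$, and proper
regular maps are locally trivial. In particular, near $x\in Y^{\reg}$ the
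manifold $M_i$ fibers over an open set of $\R^m$, with a connected
\emph{regular fiber} of diameter tending to zero. The size of this
neighborhood depends only on the length of the strainer.

\smallskip
\noindent(A4) (\cite{P1}, \cite[\S2]{Y1}) A complete noncompact Alexandrov
space $X$ of nonnegative curvature has a soul $S$. It is compact, convex and
without boundary, concave functions on it are constant, and $d_S$ has no
critical points outside $S$. Given a ray from $s\in S$ and a shortest path
$ss'\subset S$, there is a ray from $s'$ such that the three bound a flat
half-strip with right angles.

\smallskip
We use Yamaguchi's rescaling theorem in the following form.

\begin{lem}[cf.\ {\cite[Theorem 3.2]{Y2}}]\label{lem:rescale}
For $y\in Y$ there are $p_i\to y$, numbers $r,c>0$ and $\delta_i\to0$ such
that $|\nabla d_{p_i}|\ge c$ on $\{\delta_i<d_{p_i}\le r\}$. If $m=n$, we can
take $\delta_i=0$. If $m<n$, we can take $\delta_i>0$ such that the limit of
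$(\frac1{\delta_i}M_i,p_i)$ has dimension $>m$.
\end{lem}

\begin{proof}
The proof in \cite{Y2} constructs $p_i\to y$ with the following property. If
$r_i\to0$ and the distance from the base point in the limit of
$(\frac1{r_i}M_i,p_i)$ has a critical point, then this limit has dimension
$>m$. Choose $r$ so that $|\nabla d_y|>1/2$ on $B(y,2r)-\{y\}$. For $c<1/2$,
let $\delta_i(c)$ be the largest value of $d_{p_i}\le r$ at a point where
$|\nabla d_{p_i}|\le c$, or zero if there is none. Then $\delta_i(c)\to0$.

If for every $c$ these numbers were positive and gave limits of dimension
$\le m$, a diagonal sequence with $c\to0$ would contradict the property of
$p_i$. So for some $c$, either the limit has dimension $>m$ or
$\delta_i(c)=0$. In the second case, if $m<n$, take $\delta_i>0$ so small that
the limit is $\R^n$.
\end{proof}

A \emph{path} will be a $1$-Lipschitz map defined on an interval $[0,a]$, and
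we call $a$ its length. Concatenation is then associative, with the paths of
length zero as units. A loop is \emph{$\lambda$-contractible} if it can be
contracted, with fixed base point, through loops of length $\le\lambda$. Let
$\Lambda^L$ be the space of $L$-Lipschitz maps $\R/\Z\to M$. Birkhoff's curve
shortening gives

\begin{lem}\label{lem:birkhoff}
If $M$ is closed and $l(M)>L$, then the inclusion of the constant loops
$M\to\Lambda^L$ is a homotopy equivalence.
\end{lem}

\section{Unwrappings and short homotopies}\label{sec:unwrap}

With the notation of Lemma \ref{lem:rescale}, put $\Gamma_y=\pi_1(B(p_i,r))$,
suppressing the index $i$. This group does not change when $r$ is decreased,
and it is generated by loops whose lengths tend to zero. By \cite{KPT} and
\cite{KW}, it has a nilpotent subgroup of index $\le C(n)$ and class $\le n$.
In particular it is residually finite. For $x\in Y^{\reg}$, the group
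$\Gamma_x$ is the fundamental group of the regular fiber.

Let $B_i^1$ be the universal cover of $B(p_i,r)$. It converges equivariantly
to $(Y^1,y^1,G)$, where $G$ is a Lie group and $Y^1/G=B(y,r)$ (\cite{FY1},
\cite{FY2}). Since the generators are short, there are two possibilities.
Either $Gy^1$ has positive dimension, and then $\dim Y^1>m$. Or the diameter
of the fiber over $p_i$ tends to zero, and then $\Gamma_{y^1}=1$.

We repeat this construction at $y^1$, and so on. After at most $n$ steps we
obtain local isometries
\[
 \hat B_i=B_i^N\to\dots\to B_i^1\to B_i^0=M_i,
\]
with limits $(Y^k,y^k)$, such that $\Gamma_{y^N}=1$. We call $\hat B_i$ the
\emph{unwrapping} at $y$, and write $(\hat Y,\hat y)$ for its limit. Put
\[
 \Omega=\{\,y\in Y\mid \dim\hat Y=n\,\}.
\]
If $x$ is close to $y$, the unwrapping at $x$ maps to that at $y$ by a local
isometry over $M_i$. Comparing volumes of balls, we see that $\Omega$ is open.

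Since small balls around the base point of $\hat B_i$ are simply connected,
each short loop at $p_i$ defines an isometry over $M_i$ on a ball of fixed
size in $\hat B_i$. We call it a \emph{local deck transformation}. These
converge to a local group $\hat G$ of isometries of $\hat Y$. The argument of
\cite{FY2}, which is local, shows that $\hat G$ has no small subgroups. Hence
it is a local Lie group \cite{Gol}.

A sequence of loops is \emph{bounded over $O$} if it lies over $O$ and its
lengths are bounded. We use the same term for homotopies of based loops.

\begin{prop}\label{prop:fill}
\begin{enumerate}
\item[(a)] Suppose $\Gamma_y=1$. For every $\lambda>0$ there is $\ep>0$ such
that, for large $i$, all loops of length $\le\ep$ in $B(p_i,\ep)$ are
$\lambda$-contractible.
\item[(b)] Let $O\subset Y$ be open and connected. If every bounded sequence
of loops over $O$ bounds discs over $O$, then every such sequence has a
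bounded null-homotopy over $O$.
\end{enumerate}
\end{prop}

\begin{proof}
We use reverse induction on $m$, proving first (a) and then (b).

\smallskip
(a) If $m=n$, take $\delta_i>0$ much smaller than the convexity radius at
$p_i$. If $m<n$, apply (b) to the ball of radius $3$ in the limit of
$(\frac1{\delta_i}M_i,p_i)$. In both cases the loops at $p_i$ of length
$\le5\delta_i$ are $C\delta_i$-contractible, with $C$ independent of $i$.

Now we shorten as in \cite{NR3}. After a conjugation, let $\gamma$ be a loop
at $p_i$ of length $\le3\ep$. A gradient-like flow retracts $B(p_i,3\ep)$ onto
$\bar B(p_i,2\delta_i)$ along tracks of length $\le C\ep$. Let $\eta_s$ be a
shortest path from $p_i$ to the end of the track of $\gamma(s)$, followed by
the reversed track. For $s'$ close to $s$, the paths $\eta_s\gamma|_{[s,s']}$
and $\eta_{s'}$ differ by a thin strip of tracks and a loop of length
$\le5\delta_i$. Hence the loops $\eta_s\gamma|_{[s,\,\cdot\,]}$ can be joined
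to a contraction of $\gamma$ with lengths $\le C(\ep+\delta_i)$.

\smallskip
(b) Let $E$ be the group of bounded sequences of based loops over $O$, modulo
bounded homotopy over $O$. We must show $E=1$.

\emph{Step 1: a normal subgroup.} Fix $y\in O$ and bounded paths from the base
points to $p_i$. By (a), applied to the unwrapping, sequences of local deck
transformations define elements of $E$, compatibly with products. Let $L_0$ be
generated by those whose limits lie in a small neighborhood of $1\in\hat G$.
Let $L_y$ be generated by all loops at $p_i$ of length $\le\ep$. A small
neighborhood of $1$ in a Lie group lies in a power of any other, so $L_0$ does
not depend on the neighborhood. The stabilizer of $\hat y$ is a compact Lie
group. Hence $L_y$ is independent of small $\ep$, and $L_0$ is a normal
subgroup of finite index in $L_y$.

This stabilizer acts through a finite group on the local quotient of $\hat Y$
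by the identity component of $\hat G$, and the orbit space is a neighborhood
of $y$. Let $x\in Y^{\reg}$ be close to $y$. An element which fixes a point
over $x$ in that quotient acts trivially on it, since otherwise
$\vol\Sigma_x\le\frac12\vol S^{m-1}$. Thus $L_x$ is generated by $L_0$ and the
kernel of this action. So it is a normal subgroup of finite index in $L_y$,
independent of $x$. Continuing along bounded paths, we see that all $L_x$,
$x\in O\cap Y^{\reg}$, are one normal subgroup $E_1$ of $E$.

\emph{Step 2: $E=E_1$.} Let $\gamma_i$ be bounded loops, and take discs for
them. Cover the corresponding compact subset of $O$ by finitely many small
balls, and join each point to the base point through the center of one of
them. This turns short paths into bounded loops, which by Step 1 fall into
finitely many classes of $E/E_1$. By the diagonal principle, for large $i$ we
can label each short path by one of these classes, so that the label of a
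sequence is its class. For large $i$ the labels are multiplicative, and
trivial on the triangles of a fine triangulation of the disc. Hence
$[\gamma_i]\in E_1$.

\emph{Step 3: $E$ is virtually solvable.} Consider the unwrapping at a regular
point. Let $L^k$ be generated by the loops of length $\le\ep$ which are closed
in $B_i^k$. Step 1, applied to $B_i^k$, shows that $L^k$ is independent of
small $\ep$. Hence $L^{k+1}$ is normal in $L^k$. We have $L^0=E$ and $L^N=1$.
The Schreier generators for the nilpotent subgroup of $\Gamma_{y^k}$ are
short, and so are their $(n+1)$-fold commutators, which therefore lie in
$L^{k+1}$. Thus $L^k/L^{k+1}$ is virtually nilpotent.

\emph{Step 4: closures.} We consider normal subgroups $H\subset E$ which are
countable unions of sets of the form $\{[\gamma_i]\mid\gamma_i\in A_i\}$, with
$A_i$ uniformly bounded sets of loops. The diagonal principle applies to
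membership in such a subgroup. This property is preserved by all the
constructions below.

A \emph{chain modulo $H$} is a uniformly bounded array of loops
$\gamma_{i,0},\dots,\gamma_{i,T_i}$ such that
$[\gamma_{i,s_i}]\equiv[\gamma_{i,s_i+1}]$ modulo $H$ for every choice of
$s_i$. The numbers $T_i$ need not be bounded. Let $\bar H$ consist of the ends
of chains starting at the constant loop. It is a normal subgroup. The diagonal
principle gives $\bar1=1$ and $\bar{\bar H}=\bar H$. Taking the commutator of a
chain with a fixed element, in each variable in turn, gives
\begin{equation}\label{eq:comm}
 [\bar H,\bar H]\subset\overline{[H,H]}.
\end{equation}

Call $H$ \emph{cobounded} if all its cosets have uniformly bounded
representatives. We claim that then $\bar H=E$. We may assume $H=\bar H$.
Triangulate finely the discs for given bounded loops $\gamma$. For each edge
path $\alpha$ from the base point, choose recursively a uniformly bounded path
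$\alpha^*$ with the same ends, so that $(\alpha e)^*\equiv\alpha^*e$ modulo
$H$ for each edge $e$. If $\alpha_1^*\equiv\alpha_2^*$, then
$(\alpha_1\beta)^*\equiv(\alpha_2\beta)^*$ for every edge path $\beta$.
Indeed, the loops $(\alpha_1\beta')^*((\alpha_2\beta')^*)^{-1}$ form a chain as
$\beta'$ runs over the initial parts of $\beta$. In the same way
$\gamma^*\equiv\gamma$. Now deform the constant loop to $\gamma$ one triangle
at a time, and apply $*$. The result is a chain, which proves the claim.

\emph{Step 5: $E=1$.} The sequences converging to $1\in\hat G$ form a bounded
normal subgroup $I$ of $E$. The subgroup $L_0/I$ has finite index in $E/I$,
and is a quotient of a connected Lie group. Such a group is generated by its
$k$-th powers. Hence the subgroup $E^k$ generated by all $k$-th powers is
cobounded, and $\overline{E^k}=E$.

Next put $H=\overline{[E,E]}$. Then $E/HI$ has a subgroup of finite index of
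the form $\R^j/D$. Choose $e_1,\dots,e_q\in E$ representing a basis of a
complement to the linear span of $D$. A bounded set of loops represents only
finitely many of the products $e^\nu$, $\nu\in\Z^q$, modulo $H$. The group
$H'=H\langle e_1,\dots,e_q\rangle$ is cobounded, so each element of $E$ is the
end of a chain $\gamma_s$ modulo $H'$.

The steps of this chain have bounded exponents in $\Z^q$. Let $\nu_s$ be their
partial sums. As long as $|\nu_s|$ stays below a fixed number, the loops
$\gamma_se^{-\nu_s}$ form a chain modulo $H$, so $\gamma_s\equiv e^{\nu_s}$
modulo $H$. Since the $\gamma_s$ are bounded, $|\nu_s|$ never becomes large.
Thus $E=H'$. In particular $E/H$ is countable, so $q=0$ and
$\overline{[E,E]}=E$.

By \eqref{eq:comm}, each term of the derived series of $E^k$ now has closure
$E$. For a suitable $k$ this series ends with $1$, by Step 3. Hence $E=1$.
\end{proof}

\section{General position}\label{sec:gp}

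\begin{prop}\label{prop:gp}
Let $d\in\{1,2\}$, $d\le m$. Let $Z$ be a relatively closed subset of an open
set $O\subset Y$ with $\mathcal H^{m-d}(Z)=0$. Suppose that for some set
$Z^+\supset Z$, no point of $Z$ has a $j$-strainer contained in $Z^+$ with
$j>m-d$. Let $u_i$ be maps of compact $d$-manifolds to $M_i$ which lie over
$O$, with boundaries over $O-Z$. Then $u_i$ are homotopic over $O$, relative
to the boundaries, to maps lying over $O-Z$.
\end{prop}

We first prove a version of Kapovitch's theorem \cite[Theorem 6.1]{Ka} for the
level sets of a strainer map.

\begin{lem}\label{lem:box}
Let $t$ be a $j$-strainer map at $z\in Y$, $j<m$, normalized by $t(z)=0$. Near
$z$ there is a function $g$ with $-3d_z\le g\le-d_z/3$, and there are smooth
lifts $t_i\to t$ and $g_i\to g$ with the following property. For
$0<\tau\ll h\ll1$ and large $i$, the \emph{box}
$\{|t_i|_\infty\le\tau,\ g_i\ge-h\}$ is a product $[-\tau,\tau]^j\times V_i$
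with projection $t_i$, where $V_i$ is a handlebody with handles of index
$\le n-m$.
\end{lem}

\begin{proof}
Take $r$ small, and a $10^{-2}$-net of directions $\alpha$ at $z$. For a small
$\ep$, choose near each direction $N\ge c\,\ep^{1-m}$ points
$x_{\alpha\beta}\in\partial B(z,r)$ with mutual comparison angles $\ge\ep$ at
$z$. Here $c$ is independent of $\ep$. With $\psi(s)=s-As^2$ and $A$ large,
put
\[
 f=\min_\alpha\frac1N\sum_\beta\psi(d_{x_{\alpha\beta}}-r),\qquad
 g=f+10\sum_l(d_{a_l}+d_{b_l})-\mathrm{const},
\]
where $g(z)=0$. Near $z$ we have $-2d_z\le f\le-d_z/2$, and each
$d_{a_l}+d_{b_l}$ has a small Lipschitz constant. This gives the bounds on
$g$.

Lift all the points to $M_i$. At a point close to $z$, the directions to the
$x_{\alpha\beta}$ with fixed $\alpha$ are $\ep/2$-separated. At most
$C(n)\ep^{2-m}\le N/2$ of them lie within angle $\ep$ of a given
$(m-1)$-dimensional subspace. Hence the trace of the Hessian of the lift $f_i$
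on any $(n-m+1)$-plane is at most $C/r-A\ep^2/2$, in the barrier sense. We
smooth $f_i$ and the lifts of $d_{a_l}$ and $d_{b_l}$ by convolution, which
preserves such bounds up to small errors \cite{Wu}.

On the part $\{g_i=-h\}$ of the box, $g_i$ increases at rate $\ge1/4$ in the
direction of a lift of $z$, while $t_i$ hardly changes. So $(t_i,g_i)$ is a
submersion there, and the box is a product. At a critical point of
$g_i|_{V_i}$ we have $dg_i=\sum\lambda_l\,dt_{i,l}$ with $|\lambda_l|\le3$.
The Hessian of $g_i|_{V_i}$ there is the restriction of the Hessian of
\[
 f_i+\sum_l\big((10-\lambda_l)d_{a_l}+10\,d_{b_l}\big).
\]
The coefficients are positive, so for large $A$ this has negative trace on
every $(n-m+1)$-plane. Hence a Morse approximation of $-g_i|_{V_i}$ has only
critical points of index $\le n-m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gp}]
All strainers are taken in $Z^+$. Let $Z_j$ be the closed set of points of $Z$
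which have no $l$-strainer with $l>j$. Then $Z_{m-d}=Z$. We make the limit of
the images of $u_i$ miss $Z_0,Z_1,\dots$ in turn. An avoided compact set stays
avoided under sufficiently small moves. So it suffices to avoid, by an
arbitrarily small homotopy, a compact set $K\subset Z_j-Z_{j-1}$ on which a
single $j$-strainer map $t$ is defined.

The fibers of $t|_K$ are finite. Otherwise a fiber contains points $z,z',z''$
with $|zz'|\ll|zz''|\ll1$ and $\angle z'zz''$ very small. Then $(z,z'')$
completes a $(j+1)$-strainer at $z'$, which is impossible. Thus each point of
$T_0=t(K)$ has a neighborhood over which $K$ is covered by finitely many
disjoint small boxes, and keeps a definite distance from their sides
$\{g=-h\}$.

In one box we have the following move. Let $T\subset T_0$ be compact and
interior to the base, and let $P_i$ be the spine of $V_i$. The set
$[-\tau,\tau]^j\times P_i$ has codimension $\ge m-j$. If $j<m-d$, a generic
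$u_i$ misses it. If $j=m-d$, it meets it in finitely many points. In this case
$T_0$ is nowhere dense. So by an arbitrarily small change of the base
coordinate alone, we can move the intersection points near $T$ to a distance
from $T_0$ which is independent of $i$. Now apply the deformation of
$V_i-P_i$ to $\partial V_i$, cut off by a function of $t$. After that, the
limit image misses $\{g>-h\}$ over $T$.

We claim the following for compact $A\subset T_0$, by induction on its
covering dimension. \emph{For each $\ep>0$ there is a neighborhood $A^+$ of
$A$ in $T_0$ such that any $u_i$ can be made to miss $K\cap t^{-1}(A^+)$ by an
$\ep$-small homotopy which changes $t$ arbitrarily little.} The case $A=T_0$
is what we need, and the case $A=\emptyset$ is trivial.

Cover $A$ by finitely many neighborhoods as above, with boxes of diameter
$<\ep/2$. Let $2\eta<\ep$ be a lower bound for the distance from $K$ to their
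sides. Choose a closed set $A_1\subset A$ of smaller dimension such that
$A-A_1$ is a disjoint union of relatively open sets, each contained in one of
the neighborhoods. Let $A_1^+$ be an open neighborhood given by the claim for
$A_1$ and $\eta/2$. Then $A-A_1^+$ splits into disjoint compact pieces. We
enlarge them to disjoint compact neighborhoods $T$ in $T_0$, and put
$A^+=A_1^+\cup\bigcup T$.

First apply the box moves over all $T$. The limit image then misses the
compact set of points within $\eta$ of $K\cap t^{-1}(T)$ which have $t\in T$.
Next apply the move for $A_1$. If it changes $t$ little enough, it cannot
bring the image back to $K\cap t^{-1}(T)$. This proves the claim.
\end{proof}

\section{Cone points of codimension two}\label{sec:two}

\begin{proof}[Proof of Theorem \ref{thm:inj}]
Rescaling slowly, we may assume that $Y=\R^{m-2}\times C(S^1)$ with vertex
$y$, and that the lower curvature bounds tend to zero. By (A2) and (A3), this
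does not change the homomorphism $\Gamma_x\to\Gamma_y$.

Take $p_i$ and $\delta_i$ from Lemma \ref{lem:rescale}, and put
$\rho=d_{p_i}$. Let $t$ be a strainer map converging to the projection to
$\R^{m-2}$, with $t(p_i)=0$. Put
\[
 V=\{t=0,\ \rho\le1\},\qquad U=\{t=0,\ \rho=1\}.
\]
The errors of the strainer tend to zero, so $(t,\rho)$ is regular along
$\{t=0,\ \rho>\delta_i\}$. This set is therefore a product of $U$ and an
interval, and $\pi_1V=\Gamma_y$. By (A3) there is an exact sequence
\[
 1\to\Gamma_x\to\pi_1U\xrightarrow{\ \xi\ }\Z\to1.
\]
By Proposition \ref{prop:gp} with $d=1$, the map $\pi_1U\to\pi_1V$ is onto.
Let $N$ be its kernel.

The cyclic group $\Gamma_y/\mathrm{im}\,\Gamma_x=\Z/\xi(N)$ has bounded order.
Otherwise, since it has short generators, the corresponding cover would have
more and more uniformly separated lifts of $x$ in a fixed ball. The limit of
this cover is again of the form $\R^{m-2}\times C(S^1)$, and passing to it
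does not change $N$ or $\Gamma_x$. So we may assume $\xi(N)=\Z$.

It now suffices to show that \emph{$N$ is cyclic}, for then
$N\cap\Gamma_x=1$. We prove this by reverse induction on $m$. If $m=n$, then
$\pi_1U=\Z$. Let $m<n$. Then $(\frac1{\delta_i}M_i,p_i)$ converges to
$\R^{m-2}\times X$, where $X$ is noncompact, has nonnegative curvature, and
has dimension $>2$. Let $S$ be a soul of $X$, and put $k=\dim S$. We use only
a bounded part of the factor $\R^{m-2}$, and omit it from the notation. By
(A3) and (A4), loops and discs over $X$ can be deformed into $V$, and those
over $X-S$ into $U$.

\emph{Step 1: $\dim X=k+2$.} If $S$ had codimension $\ge3$, Proposition
\ref{prop:gp} would push all discs off $S$ and give $N=1$. So the codimension
is at most two. The rays from a Euclidean point of $S$ are normal to $S$, and
their directions map onto the ideal boundary by a $1$-Lipschitz map. Hence the
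asymptotic cone of $X$ has dimension at most the codimension of $S$.

On the other hand, by Toponogov's theorem the dimension of the limit of
$(\frac1{r_i}M_i,p_i)$ does not decrease when $r_i$ is decreased. Therefore
$S$ has codimension two, the asymptotic cone of $X$ has dimension two, and all
limits with $\delta_i\ll r_i\le1$ are products of $\R^{m-2}$ and a surface.

These limits form a compact noncollapsed family. So there are $\sigma,R>0$
with the following property. For each $r\in[R\delta_i,1]$, the set
$\{t=0,\ r\le\rho\le2r\}$ contains a point with an $m$-strainer of length
$\sigma r$. Moreover, these points can be chosen so that those for $r$ and
$r/2$ are joined by a path of such points in
$\{t=0,\ \sigma r\le\rho\le r/\sigma\}$. We apply (A3) along these paths. It
follows that, if $T_i\to\infty$ slowly, the regular fiber over a regular point
of the punctured asymptotic cone, at scale $T_i\delta_i$, has fundamental
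group $\Gamma_x\subset\pi_1U$.

\emph{Step 2: $N$ is normally generated by one element.} Let $v$ be the
supremum of $\vol\Sigma_sX$ over $s\in S$. For small $\ep$ put
\[
 S^\circ=\{s\in S\mid \vol\Sigma_sX>v-\ep,\ \
                      \vol\Sigma_sS>\vol S^{k-1}-\ep\}.
\]
By the argument for (A2), this is an open convex subset of $S^{\reg}$ of full
measure.

Let $t'$ be a strainer map of $S$ at $s\in S^\circ$. If $\ep$ is small, then
$(t',d_S)$ is regular near $s$ outside $S$. Indeed, otherwise let $\ep\to0$
and blow up at the feet of the bad points. Equality holds in the
Bishop--Gromov inequality at the base point of the limit, so all shortest
paths from it extend to rays. The limit of $S$ is a factor $\R^k$, and the
distance from it has gradient of length one. This is a contradiction.

By (A3), near $s$ a thin tube around $S$ therefore lifts to the product of a
disc and a slice $V_s$. The part of $V_s$ over $X-S$ is a collar of its
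boundary $U_s$. Thus the kernels $N_s$ of $\pi_1U_s\to\pi_1V_s$ are locally
constant along $S^\circ$. At a Euclidean point $s$ of $S$, the tangent cone of
$X$ is $\R^k\times C'$ with $\dim C'=2$. In particular $U_s$ is connected and
$\pi_1U_s\to\pi_1V_s$ is onto, as above.

Take discs for the elements of a set of normal generators of $N$. By
Proposition \ref{prop:gp}, with $Z=S-S^\circ$ and $Z^+=S$, we may assume that
they approach $S$ only over a compact subset of $S^\circ$. Push the
$1$-skeleton of a fine triangulation off $S$. The boundary of each triangle is
then trivial or lies in some $N_s$. Since $S^\circ$ is connected, $N$ is the
normal closure of a single $N_s$. We take $s\in S^\circ$ Euclidean in $S$.

The cone $C'$ is not a sector. To see this, note that $\xi$ vanishes on
$\Gamma_q$ for regular $q\in X-S$, since $q$ can be moved to infinity through
regular points. It then vanishes on $\Gamma_q$ for all $q\in X-S$, by the
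finite index statement in Step 1 of Proposition \ref{prop:fill}(b). If $U_s$
lay over an arc, $\xi$ would vanish on $\pi_1U_s$, and hence on $N$.

So $C'$ is the cone over a circle, and $N_s$ is cyclic by induction. Let
$\mu\in\pi_1U$ be the image of a generator. Then $N$ is the normal closure of
$\mu$, and $\xi(\mu)=\pm1$. By the local constancy of $N_s$,
\begin{equation}\label{eq:normal}
 \text{loops in a thin punctured tube around $S^\circ$ normalize
 $\langle\mu\rangle$.}
\end{equation}

\emph{Step 3: the fiber at infinity is covered by rays from $S$.} The
directions of rays from $s$ form a closed subset of a circle, which maps onto
the one-dimensional ideal boundary by a Lipschitz map. So there is an interior
ideal point which is reached by only finitely many rays from $s$. Let $\gamma$
be one of them. Let $\mathcal L'$ be the set of rays obtained from $\gamma$ by
finitely many half-strips as in (A4). They have the same Busemann function,
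and by the choice of $\gamma$ their mutual distances are bounded.

Along a sequence $T\to\infty$, the spaces $(X,\gamma(T))$ converge to
$\R^2\times Q$ with $\dim Q\le k$. The rays $\sigma\in\mathcal L'$ are reversed
gradient curves of one concave function, so $|\sigma(T)\sigma'(T)|$ is
nondecreasing in $T$. Hence $\sigma\mapsto\lim\sigma(T)$ identifies
$\mathcal L'$ with a subset of $\R^2\times Q$, and $\pi(\sigma)=\sigma(0)$ is
$1$-Lipschitz. Shortest paths of $S$ lift isometrically, from any initial
point.

One coordinate of $\R^2$, that along the ray, is constant on $\mathcal L'$.
Let $\phi$ be the other one. It is affine on lifted shortest paths. So its
infimum over the fibers of $\pi$ is concave on $S$, and hence constant. It is
attained over $s$, say at $\gamma$. Over a Euclidean point, almost opposite
directions lift to almost opposite directions. Hence $\phi$ is constant on all
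lifts starting at a minimum point over a Euclidean point. Let $\mathcal L$ be
the closure of the set of these minimum points. It is a compact set of rays,
which we regard as a subset of $Q$, and $\pi:\mathcal L\to S$ is a submetry.

Let $\sigma\in\mathcal L$ lie over $S^{\reg}$. A $k$-strainer at $\pi(\sigma)$
lifts to a $k$-strainer at $\sigma$ contained in $\mathcal L$. So $\dim Q=k$,
and at points near $\sigma$ every direction makes a definitely acute angle
with one of the strainer directions. Since $\pi$ is a submetry, this has two
consequences. First, $\pi$ is injective near $\sigma$. Second, no point of
$\mathcal L$ near $\sigma$ is nearest to a point of $Q-\mathcal L$, so
$\mathcal L$ is a neighborhood of $\sigma$.

Thus $\pi$ is a finite covering over $S^{\reg}$, and the other fibers have no
more points. By (A1), $\pi^{-1}(S-S^{\reg})$ has Hausdorff dimension $\le k-2$,
and so does not separate $Q$, even locally. Therefore $\mathcal L=Q$.

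\emph{Step 4: $\Gamma_x$ normalizes $\langle\mu\rangle$.} Let $T_i$ run slowly
through the above sequence. Centered over $\gamma(T_i)$, the manifolds
$\frac1{\delta_i}M_i$ converge to $\R^m\times Q$. By Step 1, $\Gamma_x$ is
represented by loops close to $\{0\}\times Q$. Proposition \ref{prop:gp} moves
them over the regular set. By (A3), Step 3 and the convexity of $S^\circ$, we
can move them further over a compact subset of $\pi^{-1}(S^\circ)$.

For $\sigma\in\pi^{-1}(S^\circ)$, the space of directions at $\sigma(T)$ has
almost maximal volume for large $T$, and hence for all $T>0$ by (A2). So these
rays run in $X^{\reg}$. Since $T_i$ grows slowly, (A3) allows us to slide the
loops down the rays into the thin punctured tube around $S^\circ$. Now
\eqref{eq:normal} applies.

Since $\xi(\mu)=\pm1$, the group $\pi_1U$ is generated by $\Gamma_x$ and
$\mu$. Thus $\langle\mu\rangle$ is normal, and $N=\langle\mu\rangle$.
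\end{proof}

\begin{cor}\label{cor:omega}
Suppose that $Y$ has no boundary and $\Omega\ne\emptyset$. Then
$Y^{\reg}\subset\Omega$, and $Y-\Omega$ has Hausdorff dimension $\le m-3$. It
is empty if $m\le2$.
\end{cor}

\begin{proof}
Call $y$ \emph{mild} if it is regular or has tangent cone
$\R^{m-2}\times C(S^1)$. We first show that then $y^1\in Y^1$ is mild of the
same kind. Its tangent cone is $\R^h\times\nu$, where $h=\dim Gy^1$, and the
quotient of $\nu$ by the compact stabilizer $K$ is the tangent cone at $y$
(see \cite{HS}).

If $y$ is regular, the lifted strainer map is locally trivial and its fibers
are the orbits. So $\dim Y^1=h+m$, and $y^1$ is regular. In the other case,
lines lift and $\nu=\R^{m-2}\times C(\Sigma)$ with $\Sigma/K=S^1$. If
$\dim\Sigma\ge2$, then $\Sigma$ and $\Sigma/K$ have finite fundamental groups.
So $\Sigma$ is a circle.

Let $x$ be a regular point close to a mild point $y$. By (A3) or Theorem
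\ref{thm:inj}, $\Gamma_x\to\Gamma_y$ is injective. So the first cover at $x$
is an open part of the first cover at $y$. The same holds at each later stage.
Hence $x\in\Omega$ if and only if $y\in\Omega$. Since $\Omega$ is open and
$Y^{\reg}$ is dense and connected, $\Omega$ contains all mild points. Now use
(A1).
\end{proof}

\section{Collapsed unwrappings}\label{sec:coll}

In this section nothing is assumed about $\partial Y$ or $\pi_1(M_i)$.

\begin{thm}\label{thm:collapsed}
If $M_i$ are closed and orientable, $Y$ is compact and $\Omega=\emptyset$,
then $l(M_i)\to0$.
\end{thm}

For a Riemannian manifold, define a semisimplicial set $Q(\ep,r)$ as follows.
A $k$-simplex consists of
\begin{enumerate}
\item points $x_0,\dots,x_k$;
\item for $a<b$, a path $\gamma_{ab}$ from $x_a$ to $x_b$ of length $\le\ep$;
\item for $a<b<c$, a homotopy from $\gamma_{ab}\gamma_{bc}$ to $\gamma_{ac}$
with fixed ends, through paths of length $\le r$.
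\end{enumerate}
Chains have rational coefficients. A very fine ordered triangulation of a
closed oriented manifold, with very small homotopies, gives a
\emph{fundamental cycle} in $Q(\ep,r)$.

The next lemma involves no curvature. Goodwillie's theorem was used in a
similar way, without control of lengths, by Frauenfelder and Pajitnov
\cite{FP}.

\begin{lem}\label{lem:goodwillie}
If the fundamental cycle of $M$ bounds in $Q(\lambda,\lambda)$, then
$l(M)\le C(n)\lambda$.
\end{lem}

\begin{proof}
For an $S^1$-space, let $CP$ be the periodic complex formed from its
normalized singular chains and the operator given by the action. Let $CC$ be
the quotient complex which computes the equivariant homology $H^{S^1}_*$.

Let $\mathcal C_k$ be the topological category with objects $0,\dots,k$ which
is freely generated by the following: arrows $e_{ab}$ for $a\ne b$; an
interval of arrows from $e_{ab}e_{ba}$ to the identity for $a\ne b$; and an
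interval of arrows from $e_{ab}e_{bc}$ to $e_{ac}$ for $a<b<c$. Its mapping
spaces are connected. So $B\mathcal C_k$ is simply connected, and the realized
cyclic nerve $L_k$ of $\mathcal C_k$ is a model of the free loop space of
$B\mathcal C_k$. By Goodwillie's theorem \cite[Chapter V]{Go}, the surjection
$CP(L_k)\to CP(\mathrm{pt})$ is a quasi-isomorphism.

Its kernel is thus acyclic. Starting with the point $s_0\in CP_0(L_0)$, we can
choose inductively elements $s_k\in CP_k(L_k)$ of the kernel such that
\[
 \partial s_k=\sum_a(-1)^a(d^a)_*s_{k-1},
\]
where $d^a$ are the face inclusions. The image of $s_k$ in $CC_k(L_k)$ is a
finite chain, so only words of bounded length in the generators occur in it.

A $k$-simplex of $Q(\lambda,\lambda)$ defines a functor from $\mathcal C_k$ to
the category of paths in $M$, where $e_{ba}$ goes to the reverse of
$\gamma_{ab}$. This gives an $S^1$-map from $L_k$ to the free loop space of
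$M$. Explicitly, take a cyclic sequence of paths with concatenation $\gamma$
of length $T$, whose break points have times $T_a$ and barycentric weights
$t_a$. It goes to the loop $\theta\mapsto\gamma(T\theta+\sum t_aT_a)$. Pushing
$s_k$ forward, we obtain in degrees $\le n+1$ a chain map
\[
 C_*(Q(\lambda,\lambda))\to CC_*(\Lambda^L),\qquad L=C(n)\lambda.
\]

The image $z$ of the fundamental cycle lies in $CC(\Lambda^\ep)$ for a very
small $\ep$. The center of mass is an $S^1$-invariant map $\Lambda^\ep\to M$,
and induces $CC(\Lambda^\ep)\to C_*(M)$. On the chains of the triangulation,
the composite fixes the vertices and is carried by small convex balls. So it
induces the identity in homology, and $[z]\ne0$ in $H_n^{S^1}(\Lambda^\ep)$.
By assumption $[z]=0$ in $H_n^{S^1}(\Lambda^L)$. Lemma \ref{lem:birkhoff} gives
$l(M)\le L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:collapsed}]
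Call a sequence of sets $W_i$, in $M_i$ or in one of the covers,
\emph{removable at size $r$} if for each $\ep>0$ there is $\ep'>0$ with the
following property. For large $i$, every $n$-chain $c$ of $Q(\ep',r)$ with
vertices in $W_i$ is homologous in $Q(\ep,r)$ to a chain whose vertices are
within $\ep$ of those of $\partial c$.

Removable sets can be patched. Suppose that the $a$-neighborhoods of
$W^1,\dots,W^J$ are removable at sizes $r_1\le\dots\le r_J$, with $a$ and $J$
independent of $i$. Let $c$ be a chain of $Q(\ep',r_1)$ with vertices in
$\bigcup W^l$. At the $l$-th step, replace the part of the chain which has a
vertex within $a/2$ of $W^l$. Choose the parameters $\ep$ of the steps
backwards, with sum $\ll a$. The new vertices of a step lie near old vertices,
and also near $\partial c$ or near the frontier of the $a/2$-neighborhood of
$W^l$. Hence the sets already emptied stay empty away from $\partial c$. In
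the end we have a chain of $Q(\ep,r_J)$ near $\partial c$.

We show that for every small $r$, each $y\in Y$ has a neighborhood which is
removable at size $r$. We begin in the unwrapping. By Proposition
\ref{prop:fill}(a), there is a ball $W$ of fixed radius around the base point
in which all sufficiently short loops are $r/2$-contractible. For small $\ep$,
the simplices of $Q(\ep,r)$ with vertices in a given subset of $W$ of diameter
$\le\ep$ then form an acyclic complex, by coning from one point.

Since $\dim\hat Y<n$, the limit of $W$ has fine open covers of multiplicity
$\le n$. So there is a map from $W$ to a finite set which moves points by at
most $\ep/10$, and sends every set of diameter $\le\ep'$ to at most $n$
points. By acyclic carriers, the inclusion of $Q(\ep',r)$ in $Q(\ep,r)$ is
chain homotopic over $W$ to a map which factors through the oriented chains of
the nerve. That map vanishes in degree $n$. If $P$ is the homotopy, then
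$c=\partial Pc+P\partial c$. So $W$ is removable.

Next suppose that a ball $W$ around the base point of $B_i^{k+1}$ is
removable. Since $\Gamma_{y^k}$ is residually finite, there is a finite normal
intermediate cover in which the $r$-neighborhood of $W$ embeds. The preimage
in this cover of a smaller ball of $B_i^k$ is covered by translates of
$\frac12W$. By volume comparison, we can choose them to form a bounded number
of families, each consisting of well separated balls. By patching, the
preimage is removable. Given a chain in the smaller ball, take the sum of all
its lifts, remove it, project back and divide by the degree. This shows that
the smaller ball is removable. Descending to $k=0$ proves the assertion.

Given $\lambda>0$, cover $Y$ by finitely many such neighborhoods with sizes
$\le\lambda$, and patch in order of increasing size. The fundamental cycle
then bounds in $Q(\lambda,\lambda)$. Now apply Lemma \ref{lem:goodwillie}.
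\end{proof}

\section{Noncollapsed unwrappings}\label{sec:noncoll}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $l(M_i)\ge\ell>0$ for a subsequence. The universal covers have
bounded diameter \cite[Theorem 7]{KW}, and nontrivial deck transformations
move every point by at least $\ell$. So the limit of the covers is a covering
space of $Y$, and we may assume that $M_i$ is simply connected. By Theorem
\ref{thm:collapsed}, $\Omega\ne\emptyset$. Put $Z=Y-\Omega$.

By Corollary \ref{cor:omega} and (A1), the set $\Omega$ is connected, and $Z$
is empty or satisfies the assumptions of Proposition \ref{prop:gp} with $d=2$
and $Z^+=Y$. So loops over $\Omega$ bound discs over $\Omega$. Proposition
\ref{prop:fill}(b) gives:
\begin{equation}\label{eq:sc}
 \text{bounded loops over $\Omega$ have bounded null-homotopies over
 $\Omega$.}
\end{equation}

\emph{Step 1: global families of loops.} A noncollapsed unwrapping has simply
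connected small balls near each point of its limit. Hence the unwrappings at
nearby points of $\Omega$ agree locally. Fix $x\in\Omega$. Let $I$ be the
group of sequences of local deck transformations at $x$ which converge to the
identity.

An isometry of a connected Alexandrov domain which is the identity on an open
set is the identity. So each $\kappa\in I$ can be continued along bounded
paths over $\Omega$, and the continuations still converge to the identity. For
large $i$ the result does not change under a small change of the path. By
\eqref{eq:sc}, it depends only on the end point $q$. Thus $\kappa$ defines a
class $\kappa(q)$ of loops at $q$, modulo short homotopy, whose length tends
to zero uniformly over compact subsets of $\Omega$.

The group $I$ is abelian, since conjugation is continuation along a loop. It
is also torsion free. Otherwise a nontrivial finite group would act freely on
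a noncollapsed sequence of domains and trivially on its limit, contradicting
the convergence of volume.

We can represent $\kappa(q)$ by loops which depend continuously on $q$ and
whose lengths still tend to zero. Indeed, the classes of short paths form a
manifold which is locally an open subset of $\hat B_i\times\hat B_i$. By the
lemma of Grove and Petersen \cite[Lemma 1.3]{GP}, whose proof is local, the
distance function has a gradient of definite size near the diagonal. The flow
of a gradient-like vector field on this manifold gives the representatives.

\emph{Step 2: loops vanishing near $Z$.} Let $y\in Z$ and $\lambda>0$. We find
$\kappa\ne1$ in $I$ and a neighborhood $W$ of $y$ such that the loops
$\kappa(q)$ over $W\cap\Omega$ are $\lambda$-contractible.

Take $x'\in\Omega$ close to $y$. The unwrapping at $x'$ does not collapse, and
it maps by a local isometry to the unwrapping at $y$, which does. So this map
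has more and more local deck transformations in a fixed small ball. By
compactness we can choose two distinct ones with the same limit. Let $\kappa$
be their quotient. Since $\Omega$ is locally connected at $y$, the loops
$\kappa(q)$ near $y$ lift to closed loops in the unwrapping at $y$. Now apply
Proposition \ref{prop:fill}(a).

The same argument for the map to $M_i$ itself shows $I\ne1$.

\emph{Step 3: a cycle in the loop space.} We use coefficients in $\Z_2$. If
$Z=\emptyset$, take $\kappa\ne1$ and put $z=\kappa_*[M_i]$.

Otherwise, cover $Z$ by open sets $W_1,\dots,W_J$ as in Step 2, with elements
$\kappa_1,\dots,\kappa_J$. We may assume that the cover has multiplicity
$\le n$ and stays away from $x$. Choose a compact domain $D_i\subset M_i$ over
$\Omega$ which contains the points near $x$, and whose boundary lies over
$\bigcup W_l$. Write $\partial D_i$ as a union of compact sets lying over the
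$W_l$. Cover the $l$-th of them by $n+1$ open sets $A_{lj}$, each a finite
union of very small pieces with disjoint closures.

Near each piece, the family $\kappa_l$ can be contracted continuously through
loops of length $\le2\lambda$. Cutting off these contractions, we obtain a
continuous family $\kappa_{lj}$ on $D_i$. It is the loop of length zero on
$A_{lj}$, and agrees with $\kappa_l$ except over $W_l$. For a set $B$ of pairs
$(l,j)$, let $\kappa_B$ be the concatenation of the $\kappa_{lj}$,
$(l,j)\in B$, in a fixed order. Put
\[
 z=\sum_B(\kappa_B)_*[D_i],
\]
where $[D_i]$ is the sum of the $n$-simplices of a fine triangulation. On a
boundary simplex contained in $A_{lj}$, the terms with and without $(l,j)$
cancel. Hence $z$ is a cycle. In both cases $z$ lies in $\Lambda^L$ with
$L=3n(n+1)\lambda$, for large $i$.

\emph{Step 4: the cycle is nontrivial.} Take $\lambda$ so small that $L<\ell$,
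and that loops of length $\le L$ based near $x$ define local deck
transformations. Among these loops, the ones defining a given $g$ form an open
and closed set. The local degree of the base point map on this set gives a
homomorphism
\[
 \deg_g:H_n(\Lambda^L;\Z_2)\to\Z_2.
\]
For $g\ne1$ it vanishes on the constant loops, so by Lemma \ref{lem:birkhoff}
it is zero.

If $Z=\emptyset$, however, then $\deg_\kappa z=1$. If $Z\ne\emptyset$, then
$\deg_gz$ is the coefficient of $g$ in
\[
 \prod_{l=1}^J(1+\kappa_l)^{n+1}\in\Z_2[I].
\]
This product is nonzero, because the group ring of a torsion free abelian
group has no zero divisors. The sum of its coefficients is zero, so some
$g\ne1$ occurs in it. This contradiction completes the proof.
\end{proof}

\begin{rem}
The assumption $\partial Y=\emptyset$ enters only through Corollary
\ref{cor:omega} and \eqref{eq:sc}. Along a boundary face, short loops can
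vanish in codimension one of $Y$, as for $S^3$ collapsing to an interval. Then
\eqref{eq:sc} fails, and one would have to show that the monodromy of the
short loops is still finite.
\end{rem}

\end{document}
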